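\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{corA}{Corollary 2}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\DR}{\mathtt{DR}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Der}{Der}
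\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Art}{Art}

\title{A Torelli theorem for deformations of gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all twists of the DGLA of Hochschild cochains which control the
deformations of a given gerbe on a $C^\infty$ or Stein manifold $X$. The
deformation functor determines, and is determined by, the manifold together
with the class of the gerbe in $H^3(X;\C)/c_1(X)\cup H^1(X;\C)$ up to a
nonzero factor.
\end{abstract}

\maketitle

\section{Introduction}

Bressler, Gorokhovsky, Nest and Tsygan proved in \cite{B08} that formal
deformations of a gerbe on a $C^\infty$ manifold are controlled by the DGLA of
Hochschild cochains on jets, twisted by the class of the gerbe. They treated
complex manifolds in \cite{B07} and \'etale groupoids in \cite{B11}. In
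\cite{B09,B15} they replaced this DGLA by the Schouten algebra with a ternary
bracket given by a closed $3$-form. These theorems supply models for the
deformation functor. They do not say when different gerbes, or different
manifolds, have different deformation functors.

We answer this question by turning the theorem of \cite{B08} into a necessary
and sufficient condition. The proof is completed in Section~\ref{s:proof}.

\begin{thmA}
Let $X$ and $Y$ be both $C^\infty$ manifolds or both Stein manifolds. Let
$\cS$ be a twisted form of $\cO_X$ and let $\omega$ be a closed $2$-form on
$Y$ with values in $\cJ_Y/\cO_Y$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an equivalence
$\Def_X(\cS)\cong\MC^2(\g_\DR(\cJ_Y)_\omega)$ of $2$-groupoid valued functors
of Artin $\C$-algebras.
\item[(b)] These functors are equivalent on the category of Artin algebras $R$
with $\m_R^4=0$.
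\item[(c)] The DGLA $\g_\DR(\cJ_X)_{[\cS]}$ and $\g_\DR(\cJ_Y)_\omega$ are
quasi-isomorphic.
\item[(d)] There are an isomorphism of manifolds $f\colon X\to Y$ and
$\lambda\in\C^\times$ such that
\[
f^*[\omega]_\dR-\lambda[\cS]_\dR\in c_1(X)\cup H^1(X;\C).
\]
\end{enumerate}
The exponent in \textup{(b)} is optimal: on algebras with $\m_R^3=0$ the
functor $\Def_X(\cS)$ is equivalent to $\Def_X(\cO_X)$ for every $\cS$.
\end{thmA}

The notation is as follows. Manifolds are connected and of positive dimension,
and $\cO_X$ is the sheaf of complex valued smooth functions, respectively of
holomorphic functions. A twisted form of $\cO_X$ is the algebroid stack of an
$\cO_X^\times$-gerbe, and $\Def_X(\cS)$ is its deformation functor. The DGLA
$\g_\DR(\cJ_Y)_\omega$ is the de Rham complex of Hochschild cochains on the
jet algebra $\cJ_Y$, twisted by $\omega$, and $\MC^2$ stands for the Deligne
$2$-groupoid. The classes $[\cS]_\dR$ and $[\omega]_\dR$ lie in the third
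cohomology with complex coefficients; they are defined in
Section~\ref{s:prel}. In the $C^\infty$ case the complex Chern class $c_1(X)$
vanishes, so (d) reads $f^*[\omega]_\dR=\lambda[\cS]_\dR$. The equivalences in
(a) and (b) are not assumed to be local on the manifolds or continuous in any
sense.

The main theorem of \cite{B08} is the implication (d)$\Rightarrow$(a) in the
special case where $X=Y$ is $C^\infty$, $f$ is the identity and
$[\omega]_\dR=[\cS]_\dR$. That theorem and the formality theorem of \cite{B15}
are inputs to our proof, and the freedom to rescale by $\lambda$ follows
easily from the latter. The principal new assertions are the necessity of (d)
and the invariance under $c_1(X)\cup H^1(X;\C)$. The invariance is proved for
all complex manifolds (Proposition~\ref{p:iso}).

\begin{corA}
Let $X$ and $Y$ be as above, with twisted forms $\cS$ and $\cS'$.
\begin{enumerate}
\item $\Def_X(\cS)\cong\Def_Y(\cS')$ if and only if \textup{(d)} holds with
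$[\cS']_\dR$ in place of $[\omega]_\dR$. For compact $C^\infty$ manifolds this
means that $\cS^{\otimes p}\cong f^*\cS'^{\otimes q}$ for a diffeomorphism $f$
and nonzero integers $p,q$.
\item If $[\cS]_\dR\in c_1(X)\cup H^1(X;\C)$, then $\g_\DR(\cJ_X)_{[\cS]}$ is
formal and $\Def_X(\cS)\cong\Def_X(\cO_X)$. Otherwise $\Def_X(\cS)$ is not
equivalent to the Deligne $2$-groupoid of any formal DGLA.
\end{enumerate}
\end{corA}

For instance, the gerbes on the six-torus have infinitely many inequivalent
deformation functors. On the other hand, there are non-torsion gerbes on Stein
fourfolds with the same deformation functor as the trivial gerbe
(Examples~\ref{e:torus} and~\ref{e:stein}).

To prove necessity we extract from the functor the Lie $2$-algebra of
infinitesimal automorphisms of the trivial deformation. For smooth gerbes this
Lie $2$-algebra is known; see \cite{Col,FRS,DK}. It consists of the Lie
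algebra $L$ of vector fields, the module $A$ of functions, and a class in
$H^3(L;A)$. The recovery of $X$ from $L$ goes back to Shanks and Pursell
\cite{SP} and to Grabowski \cite{Gr}. The difficulty lies in finding the
kernel of $H^3(X;\C)\to H^3(L;A)$. For cochains given by differential
operators, $H^\bullet(L;A)$ was studied by Losik \cite{Lo} and by De Wilde and
Lecomte \cite{DWL}, and in an algebraic setting by Billig and Dykes \cite{BD}.
An abstract equivalence of functors, however, produces arbitrary multilinear
cochains. We handle them by showing that the Lie algebra of vector fields
vanishing at a point has no nontrivial central extensions in dimension at
least two. The idea of bounding the differential order of an abstract cocycle
by iterated differences is due to Skryabin \cite{Sk}, who proved the
corresponding statement for $L$ itself. Recent work on Hochschild cochains and
deformations of gerbes, such as \cite{An,Ku}, goes in other directions. To our
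knowledge the converse to the theorem of \cite{B08} has not been addressed
before.

Section~\ref{s:prel} fixes conventions and states the results we quote. In
Section~\ref{s:iso} we construct isomorphisms between different twists. In
Section~\ref{s:post} we attach a Postnikov class to a deformation functor and
compute it for gerbes. Section~\ref{s:vf} contains the results on Lie algebras
of vector fields, and Section~\ref{s:proof} assembles the proof of Theorem~1.

\section{Preliminaries}\label{s:prel}

\subsection{Functions and vector fields}
Let $X$ be a Hausdorff, second countable $C^\infty$ or complex manifold. Let
$\cT_X=\Der(\cO_X)$ be its tangent sheaf, of rank $n$. Put
$\Omega^p=\bigwedge^p\cT_X^\vee$ and $K=\Omega^n$, and write $\cA^q$ for the
sheaf of complex valued smooth $q$-forms. Set
\[
A=A_X=\Gamma(X;\cO_X),\qquad L=L_X=\Gamma(X;\cT_X),\qquad
c_1(X)=c_1(\cT_X)\in H^2(X;\C).
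\]
When $X$ is $C^\infty$ or Stein we use the following standard facts. They
follow from the embedding theorems together with partitions of unity or
Cartan's Theorem~B; see \cite{Fo} for Stein algebras.
\begin{enumerate}
\item[(M1)] Vector bundles have no higher cohomology and admit connections
(holomorphic ones in the Stein case). The complex $\Gamma(X;\Omega^\bullet)$
computes $H^\bullet(X;\C)$ and consists of the alternating $A$-multilinear
forms on $L$.
\item[(M2)] There are finitely many $y_a\in A$ and $\xi^a\in L$ with
\[
\eta=\sum_a\eta(y_a)\,\xi^a\quad\text{for all }\eta\in L,
\qquad\text{hence}\qquad \sum_a\xi^a(y_a)=n .
\]
\item[(M3)] If $\p\subset A$ is the ideal of a point $x$, then $L/\p^jL$ is the
space of $(j-1)$-jets of vector fields at $x$.
\item[(M4)] Every isomorphism of $\C$-algebras $A_X\cong A_Y$ is induced by an
isomorphism of manifolds.
\end{enumerate}

We write $\partial$ for the Chevalley--Eilenberg differential. \emph{Lie
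algebra cochains are arbitrary alternating $\C$-multilinear maps.} By (M1),
differential forms are cochains of $L$ with values in $A$, which gives a map
\[
\Phi_X\colon H^3(X;\C)\longrightarrow H^3(L;A).
\]

\subsection{Deligne $2$-groupoids}
Artin algebras are commutative and local with residue field $\C$. We denote by
$\Art_4$ the category of those with $\m_R^4=0$. For a DGLA $\g$ in degrees
$\geq-1$, the symbol $\MC^2(\g)$ denotes the functor
$R\mapsto\MC^2(\g\otimes\m_R)$ of \cite[\S3.1]{B08}. An \emph{equivalence} of
$2$-groupoid valued functors is a chain of pseudonatural transformations which
are equivalences for every $R$. Passing to classifying spaces, we may regard
it as an equivalence of functors with values in homotopy types.

The functor $\MC^2(\g)$ is naturally equivalent to the one given by the
Hinich--Getzler simplicial set of $\g\otimes\m_R$. The latter is defined for
all $L_\infty$-algebras and is invariant under $L_\infty$ quasi-isomorphisms
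\cite{Ge,B15b}.

\subsection{Twisted DGLA}
Let $\cJ=\cJ_X$ be the sheaf of infinite jets of sections of $\cO_X$, with its
canonical flat connection $\nabla$. Tensor products with $\cJ$ are over
$\cO_X$ and are completed. The map $j^\infty$ makes $\cA^\bullet\otimes\cJ$ a
resolution of $\cO_X$, and $\cA^\bullet\otimes\cJ/\cO_X$ a resolution of
$\cO_X/\C$.

Let $\overline C^\bullet(\cJ)$ be the sheaf of continuous normalized
$\cO_X$-linear Hochschild cochains, with differential $\delta$. Let
$V^k=\bigwedge^k_\cJ\Der^{cont}_{\cO_X}(\cJ)$ be the sheaf of jets of
$k$-vector fields, with the Schouten bracket. For a form $\theta$ with values
in $\cJ/\cO_X$, let $\iota_\theta$ be the bracket with any lift of $\theta$ to
$\cJ=\overline C^0(\cJ)=V^0$. Then
\[
[\nabla,\iota_\theta]=\iota_{\nabla\theta},\qquad
[\iota_\theta,\iota_{\theta'}]=0 .
\]
A closed $\omega\in\Gamma(X;\cA^2\otimes\cJ/\cO_X)$ thus defines two DGLA,
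\begin{align*}
\g_\DR(\cJ_X)_\omega&=\bigl(\Gamma(X;\cA^\bullet\otimes\overline
C^\bullet(\cJ))[1],\ \nabla+\delta+\iota_\omega\bigr),\\
\fv(X)_\omega&=\bigl(\Gamma(X;\cA^\bullet\otimes V^\bullet)[1],\
\nabla+\iota_\omega\bigr).
\end{align*}

The form $\omega$ has a class $[\omega]\in H^2(X;\cO_X/\C)$. If
$\tilde\omega\in\Gamma(X;\cA^2\otimes\cJ)$ lifts $\omega$, then
$\nabla\tilde\omega$ is a closed scalar $3$-form, and we denote its class by
$[\omega]_\dR\in H^3(X;\C)$. The map $[\omega]\mapsto[\omega]_\dR$ is the
connecting homomorphism. It is bijective when $X$ is $C^\infty$ or Stein.

For a twisted form $\cS$, let $[\cS]\in H^2(X;\cO_X/\C)$ be the image of its
class under $\log\colon\cO_X^\times\to\cO_X/\C$. Up to a universal nonzero
constant, $[\cS]_\dR$ is the image of the integral class of the gerbe. The
subscript $[\cS]$ on a DGLA means the twist by any form representing $[\cS]$.
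On a complex manifold, deformations are understood to be given by holomorphic
differential and bidifferential operators, as in \cite{B07}.

\begin{thm}[Bressler--Gorokhovsky--Nest--Tsygan]\label{t:bgnt}
Let $X$ be a $C^\infty$ or complex manifold.
\begin{enumerate}
\item For every twisted form $\cS$ of $\cO_X$ there is an equivalence
$\Def_X(\cS)\cong\MC^2(\g_\DR(\cJ_X)_{[\cS]})$.
\item For every closed $\omega$ the DGLA $\g_\DR(\cJ_X)_\omega$ and
$\fv(X)_\omega$ are $L_\infty$ quasi-isomorphic.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem~1]{B08}; for complex manifolds see \cite{B07} and
\cite[\S6]{B15}. Part (2) is proved in \cite[\S5.2]{B09} for $C^\infty$
manifolds and in \cite[\S4]{B15} in general.

\section{Isomorphisms between twists}\label{s:iso}

In this section we exhibit the changes of $\omega$ which do not affect
$\fv(X)_\omega$, and we compute the cohomology of this DGLA.

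\subsection{Rescaling and the divergence operator}
Let $[K]\in H^1(X;\cO_X/\C)$ be the class of the logarithms of the transition
functions of $K$. Its image in $H^2(X;\C)$ is a nonzero multiple of $c_1(X)$.

\begin{prop}\label{p:iso}
Let $X$ be any $C^\infty$ or complex manifold, and let $\omega,\omega'$ be
closed forms such that
\[
[\omega']-\lambda[\omega]\in H^1(X;\C)\cup[K]
\]
for some $\lambda\in\C^\times$. Then $\fv(X)_\omega\cong\fv(X)_{\omega'}$ as
DGLA.
\end{prop}

\begin{proof}
We conjugate $\nabla+\iota_\omega$ by three kinds of automorphisms of the
underlying graded Lie algebra.

For a $1$-form $\theta$ with values in $\cJ/\cO_X$, the automorphism
$\exp\iota_\theta$ replaces $\omega$ by $\omega-\nabla\theta$. Multiplication
of $V^k$ by $\lambda^{1-k}$ is an automorphism which commutes with $\nabla$ and
replaces $\omega$ by $\lambda\omega$.

For the third kind, choose an open cover $\{U_i\}$ and nowhere vanishing
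sections $\mu_i$ of $K$ over $U_i$. Let $\Delta_i\colon V^k\to V^{k-1}$ be the
divergence operator of the fibrewise volume form $j^\infty\mu_i$, extended
$\cA^\bullet$-linearly. It is a derivation of the Schouten bracket \cite{Ko},
it kills $V^0$, and $[\nabla,\Delta_i]=0$. Moreover
$\Delta_i-\Delta_j=\iota_{j^\infty\ell_{ij}}$, where
$\ell_{ij}=\pm\log(\mu_i/\mu_j)$ with a universal sign.

Take a smooth partition of unity $\{\rho_j\}$ and put
$\Delta=\sum_j\rho_j\Delta_j$. On $U_i$ we have
$\Delta=\Delta_i+\iota_{\phi_i}$, where
$\phi_i=\sum_j\rho_j\,j^\infty\ell_{ji}$. Since
$\phi_i-\phi_k=j^\infty\ell_{ki}$, the forms $\nabla\phi_i$ glue to a closed
$1$-form $\gamma$ representing $\pm[K]$. The derivation $\Delta$ satisfies
\[
[\nabla,\Delta]=\iota_\gamma,\qquad [\Delta,\iota_\theta]=0\quad
\text{for every }\theta,
\]
the second relation because $\Delta$ kills $V^0$.

Let $\alpha$ be a closed scalar $1$-form. Then $N=\alpha\Delta$ is a
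derivation of degree zero with $N^2=0$. It commutes with every $\iota_\theta$,
and $[N,\nabla]=\iota_{\alpha\wedge\gamma}$. Therefore
\[
e^N(\nabla+\iota_\omega)e^{-N}=\nabla+\iota_{\omega+\alpha\wedge\gamma}.
\]
The form $\alpha\wedge\gamma$ represents $\pm[\alpha]\cup[K]$, so the three
operations together take $\omega$ to $\omega'$.
\end{proof}

\subsection{Cohomology}

\begin{lemma}\label{l:coh}
If $X$ is $C^\infty$ or Stein, then $H^\bullet(\fv(X)_\omega)$ is the Schouten
algebra $\mathfrak s=\Gamma(X;\bigwedge^\bullet\cT_X)[1]$. For $\omega=0$ the
map $j^\infty\colon\mathfrak s\to\fv(X)_0$ is a quasi-isomorphism of DGLA.
\end{lemma}

\begin{proof}
Use the finite filtration by the degree $k$ of multivectors. The differential
on the associated graded is $\nabla$. By (M1) its cohomology is
$j^\infty\mathfrak s$, concentrated in form degree zero. The higher
differentials raise the form degree and hence vanish. So the projection onto
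forms of degree zero, which preserves brackets, identifies the cohomology with
$j^\infty\mathfrak s$.
\end{proof}

\section{The Postnikov class of a deformation functor}\label{s:post}

We now attach to a DGLA a Lie algebra cohomology class of degree three. We
show that it depends only on the Deligne $2$-groupoids over $\Art_4$, and we
compute it for $\fv(X)_\omega$.

\subsection{Crossed modules}
Let $d\colon\mathfrak a\to\mathfrak b$ be a crossed module of Lie algebras,
with kernel $V$ and cokernel $\mathfrak l$. Choose a linear section
$s\colon\mathfrak l\to\mathfrak b$ and a map
$c\colon\bigwedge^2\mathfrak l\to\mathfrak a$ with
$dc(\xi,\eta)=[s\xi,s\eta]-s[\xi,\eta]$. Then
\[
\kappa(\xi,\eta,\zeta)=\sum_{\mathrm{cyclic}}
\bigl(s\xi\cdot c(\eta,\zeta)-c([\xi,\eta],\zeta)\bigr)
\]
is a $3$-cocycle of $\mathfrak l$ with values in $V$. Its class does not depend
on the choices. It is preserved by morphisms of crossed modules which are
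bijective on kernels and cokernels \cite{Wa}.

For a DGLA $\g$ in degrees $\geq-1$, the map $d\colon\g^{-1}\to Z^0(\g)$ is a
crossed module, the bracket on $\g^{-1}$ being $[da,b]$. We denote its class by
\[
\kappa(\g)\in H^3(H^0(\g);H^{-1}(\g)).
\]
It vanishes if the differential of $\g$ is zero.

\begin{prop}\label{p:inv}
Suppose that $\MC^2(\g)$ and $\MC^2(\g')$ are equivalent on $\Art_4$. Then
there are an isomorphism of Lie algebras $H^0(\g)\cong H^0(\g')$ and a
compatible isomorphism of modules $H^{-1}(\g)\cong H^{-1}(\g')$ which carry
$\kappa(\g)$ to $\kappa(\g')$.
\end{prop}

\begin{proof}
We first turn the equivalence into a strict diagram of groups, using the
butterfly construction of Noohi \cite{No}. Then we differentiate it.

Put $\mathsf M(R)=\exp(\g^{-1}\otimes\m_R)$ and
$\mathsf N(R)=\exp(Z^0(\g)\otimes\m_R)$, and define $\mathsf M'$, $\mathsf N'$
likewise. By the definition of the Deligne $2$-groupoid, the automorphism
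$2$-group of the object $0$ is the crossed module $\mathsf M\to\mathsf N$. Let
$G(R)$ be the classifying space of the component of $0$. There is a natural
map $B\mathsf N\to G$ with homotopy fibre $B\mathsf M$. The crossed module
formed by the fundamental groups of its fibre and its source is
$\mathsf M\to\mathsf N$; see \cite{BHS}.

The category $\Art_4$ has the initial object $\C$, at which both functors are
contractible. So each functor has a contractible space of base points, and the
given equivalence identifies $G$ with $G'$ as functors to pointed spaces. Put
\[
P=B\mathsf N\times^h_G B\mathsf N',\qquad \mathsf E=\pi_1P .
\]
Then $\mathsf E$ is a strict functor from $\Art_4$ to groups. The fibre of
$P\to G$ is $B\mathsf M\times B\mathsf M'$. The two projections of $P$
therefore give natural morphisms of crossed modules
\begin{equation}\label{e:zig}
(\mathsf M\to\mathsf N)\longleftarrow
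(\mathsf M\times\mathsf M'\to\mathsf E)\longrightarrow
(\mathsf M'\to\mathsf N').
\end{equation}
The fibres of these projections are $B\mathsf M'$ and $B\mathsf M$, so we have
exact sequences
\begin{equation}\label{e:ext}
1\to\mathsf M'\to\mathsf E\to\mathsf N\to1,\qquad
1\to\mathsf M\to\mathsf E\to\mathsf N'\to1 .
\end{equation}
The functors $\mathsf M'$ and $\mathsf N$ are trivial at $\C$ and preserve
fibre products. By \eqref{e:ext} the same holds for $\mathsf E$.

Every group valued functor $\mathsf F$ with these two properties has a Lie
algebra $\Lie\mathsf F=\mathsf F(\C[\epsilon]/(\epsilon^2))$, by the usual
construction \cite[Exp.~II]{SGA3}. The bracket comes from the group commutator
over $\C[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. The Jacobi
identity is the Hall--Witt identity over
$\C[\epsilon_1,\epsilon_2,\epsilon_3]/(\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)$.
Only algebras in $\Art_4$ occur here. The functor $\Lie$ preserves finite
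limits, hence crossed modules, and it sends $\exp(\mathfrak b\otimes\m_R)$ to
$\mathfrak b$.

Apply $\Lie$ to \eqref{e:zig}. We obtain a crossed module of Lie algebras
which maps to those of $\g$ and $\g'$. By \eqref{e:ext}, evaluated on the dual
numbers, both morphisms are surjective. Their kernels are the acyclic
complexes $\g'^{-1}\xrightarrow{\mathrm{id}}\g'^{-1}$ and
$\g^{-1}\xrightarrow{\mathrm{id}}\g^{-1}$. Hence both morphisms are bijective
on kernels and cokernels, and the assertion follows.
\end{proof}

\subsection{The class of a twist}
By Lemma~\ref{l:coh}, $H^0(\fv(X)_\omega)=L$ and $H^{-1}(\fv(X)_\omega)=A$,
with the usual action.

\begin{prop}\label{p:class}
If $X$ is $C^\infty$ or Stein, then $\kappa(\fv(X)_\omega)=\Phi_X([\omega]_\dR)$.
\end{prop}

\begin{proof}
Let $\xi\in L$ act on $\Gamma(X;\cA^q\otimes\cJ)$ by the fibrewise derivation
$j^\infty\xi$. This action commutes with $\nabla$. Consider the double complex
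\[
C^{p,q}=C^p\bigl(L;\Gamma(X;\cA^q\otimes\cJ)\bigr)
\]
with total differential $\partial+(-1)^p\nabla$. By (M1) its cohomology with
respect to $\nabla$ is $C^p(L;A)$, placed in $q=0$ by $j^\infty$. So its total
cohomology is $H^\bullet(L;A)$.

Choose a lift $\tilde\omega\in C^{0,2}$ and put $H_0=\nabla\tilde\omega$. This
is a scalar form, so $\partial H_0=0$. We can therefore choose successively
$a\in C^{1,1}$ and $c\in C^{2,0}$ with
\[
\nabla a=\partial\tilde\omega,\qquad\nabla c=\partial a .
\]
The first equation says that $s\xi=j^\infty\xi+a(\xi)$ is a cocycle of degree
zero in $\fv(X)_\omega$. We have
$[s\xi,s\eta]-s[\xi,\eta]=\partial a(\xi,\eta)=\nabla c(\xi,\eta)$, and $s\xi$
acts on $\fv(X)_\omega^{-1}$ by $j^\infty\xi$. Thus $\kappa(\fv(X)_\omega)$ is
represented by $\partial c$. The total differential of $\tilde\omega+a-c$ is
$H_0-\partial c$. Hence $H_0$ also represents $\kappa(\fv(X)_\omega)$.

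Now consider the double complex $\Gamma(X;\cA^q\otimes\cJ(\Omega^p))$ of forms
with values in jets of forms. It maps to $C^{p,q}$ by contraction with the
fields $j^\infty\xi$. The corresponding total complex of sheaves is a soft
resolution of $\C$. It receives maps of resolutions from $\cA^\bullet$, as
scalar forms, and from $\Omega^\bullet$, by $j^\infty$. Hence $H_0$ is
cohomologous to $j^\infty H$ for any closed $H\in\Gamma(X;\Omega^3)$ in the
class $[\omega]_\dR$. This proves the proposition.
\end{proof}

\section{Lie algebras of vector fields}\label{s:vf}

Here we determine the kernel of $\Phi_X$ and recover $X$ from the pair
$(L,A)$. Throughout the section $X$ is $C^\infty$ or Stein, and $y_a$, $\xi^a$
are as in (M2). For $\xi,\eta\in L$ and $g\in A$ we have
\begin{equation}\label{e:diff}
[\xi,g\eta]-[g\xi,\eta]=\xi(g)\eta+\eta(g)\xi .
\end{equation}
Together with (M2) this gives, for $u\in A$,
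\begin{equation}\label{e:sum}
\sum_a\bigl([u\xi^a,y_a\eta]-[uy_a\xi^a,\eta]\bigr)=(n+1)\,u\eta .
\end{equation}
In $A\otimes_\C A$ we write $g'=g\otimes1$ and $g''=1\otimes g$. We let $I$ be
the kernel of the multiplication map; it is generated by the elements
$g'-g''$.

\subsection{Vector fields vanishing at a point}
Fix $x\in X$ with ideal $\p$, and put $L_j=\p^jL$. Then
$[L,L_j]\subset L_{j-1}$ and $[L_1,L_j]\subset L_j$. Subtracting constants, we
assume in this subsection that $y_a\in\p$.

\begin{prop}\label{p:iso2}
If $n\geq2$, then $H^2(L_1;\C)=0$.
\end{prop}

\subsubsection{Notation}
Put $W=L\otimes_\C L$ and $W_j=L_j\otimes_\C L_j$. These are modules over
$A\otimes A$. Let $\beta\colon W\to L$ be the bracket. The right side of
\eqref{e:diff} is $A$-bilinear in $\xi,\eta$, so
\begin{equation}\label{e:beta}
\beta(I^2W)=0,\qquad \beta(g'w)=g\,\beta(w)\quad\text{for }w\in IW .
\end{equation}
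Let $\cL_\eta$ be the adjoint action of $\eta\in L$ on $W$. It preserves
$\ker\beta$ and maps $I^kW_j$ into $I^kW_{j-1}$. A $2$-cocycle $c$ on $L_1$ is
a functional on $W_1$ which satisfies
\begin{equation}\label{e:coc}
c(\cL_\eta w)=c(\eta,\beta w),\qquad \eta\in L_1,\ w\in W_1 .
\end{equation}

For $u\in A$ define an operator on $W$ by
\[
Q_uw=\sum_a\bigl(\cL_{u\xi^a}(y_a'w)-\cL_{uy_a\xi^a}w\bigr).
\]
Apply \eqref{e:sum} in the first factor, and apply
$[y_au\xi^a,\zeta]=y_a[u\xi^a,\zeta]-\zeta(y_a)u\xi^a$ in the second. This
gives
\begin{equation}\label{e:Q}
Q_u(\xi\otimes\zeta)=\bigl((n+1)u'+u''\bigr)(\xi\otimes\zeta)
+\sum_a(y_a'-y_a'')\bigl(\xi\otimes[u\xi^a,\zeta]\bigr).
\end{equation}

Let $D=\sum_a(y_a'-y_a'')(1\otimes\xi^a)$. This is a derivation of
$A\otimes A$ with image in $I$, so it preserves each $I^k$. From \eqref{e:Q}
we get $Q_u(\theta w)=\theta Q_uw+u''(D\theta)w$ for $\theta\in A\otimes A$.
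Consequently, for $\theta\in I^k$, $w\in W_j$ and $u\in\p$,
\begin{align}
Q_u(\theta w)&\equiv u'\bigl((n+2)\theta+D\theta\bigr)w
&&\bmod I^{k+1}W_j,\label{e:Qu}\\
Q_1(\theta w)&\equiv \bigl((n+2)\theta+D\theta\bigr)w
&&\bmod I^{k+1}W_{j-1}.\label{e:Q1}
\end{align}

The derivation $D$ acts $A$-linearly on $\bigoplus_kI^k/I^{k+1}$. On $I/I^2$ it
is given by
\[
D(g'-g'')\equiv-\sum_a\xi^a(g)\,(y_a'-y_a'').
\]
By (M2) and \eqref{e:diff} this has two consequences. First, $-D$ is
idempotent on $I/I^2$. Hence $D$ is diagonalizable on $I^k/I^{k+1}$, with
eigenvalues in $\{0,-1,\dots,-k\}$. Second,
\begin{equation}\label{e:Dbeta}
\beta((D\theta)w)=-\beta(\theta w),\qquad\theta\in I,\ w\in W .
\end{equation}
The module $I/I^2$ of K\"ahler differentials may be larger than the module of
$1$-forms on $X$. This is why the eigenvalue $0$ has to be allowed.

\subsubsection{Proof of Proposition~\ref{p:iso2}}
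Let $c$ be a $2$-cocycle on $L_1$. By \eqref{e:beta} and \eqref{e:coc},
\begin{equation}\label{e:van}
c(Q_uw)=0\qquad\text{for }u\in\p\text{ and }w\in IW_1\cap\ker\beta .
\end{equation}
In particular this holds for $w\in I^2W_1$.

\medskip\noindent\emph{Step 1: $c(I^4W_2)=0$.}
Write $Q_u=(n+1)u'+P_u$. By \eqref{e:Q} and \eqref{e:diff},
\[
P_{gu}(\xi\otimes\zeta)-P_u(\xi\otimes g\zeta)
=-\sum_a(y_a'-y_a'')\Bigl(\xi\otimes
\bigl(\xi^a(g)\,u\zeta+(u\zeta)(g)\,\xi^a\bigr)\Bigr).
\]
This depends on $u$ and $\zeta$ only through $u\zeta$. Therefore, for
$g,h\in A$,
\[
Q_{ghu}w-Q_{hu}(g''w)-Q_{gu}(h''w)+Q_u(g''h''w)
=(n+1)\,u'(g'-g'')(h'-h'')w .
\]
Take $u\in\p$ and $w\in I^2W_1$. Then \eqref{e:van} gives $c(u'I^4W_1)=0$,
which proves the claim.

\medskip\noindent\emph{Step 2: $c(I^2W_4)=0$.}
Let $k\in\{2,3\}$ and suppose that $c(I^{k+1}W_j)=0$. Since $k<n+2$, the
operator $n+2+D$ is invertible on $I^k/I^{k+1}$. So \eqref{e:Qu} and
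\eqref{e:van} give $c(u'I^kW_j)=0$ for all $u\in\p$, whence
$c(I^kW_{j+1})=0$. Apply this with $(k,j)=(3,2)$ and then with $(k,j)=(2,3)$.

\medskip\noindent\emph{Step 3: after subtracting a coboundary, $c(IW_5)=0$.}
Put $Z_j=IW_j\cap\ker\beta$. For $s=0,1$ put
\[
I_{(s)}=\{\theta\in I: D\theta+s\theta\in I^2\},\qquad
Z_{j,s}=I_{(s)}W_j\cap\ker\beta .
\]
We have $I=I_{(0)}+I_{(1)}$, and $\beta(I_{(0)}W)=0$ by \eqref{e:Dbeta}. Hence
$Z_j=Z_{j,0}+Z_{j,1}$.

For $w\in Z_{4,s}$ and $u\in\p$, formulas \eqref{e:Qu}, \eqref{e:van} and
Step~2 give $(n+2-s)\,c(u'w)=0$. Thus $c(u'Z_4)=0$ for all $u\in\p$.

Now let $w\in Z_{5,s}$. By \eqref{e:Q1} and Step~2,
$c(Q_1w)=(n+2-s)\,c(w)$. On the other hand, with $E=\sum_ay_a\xi^a\in L_1$,
the definition of $Q_1$ reads
\[
Q_1w=nw+\sum_ay_a'\,\cL_{\xi^a}w-\cL_Ew .
\]
The cocycle $c$ kills the middle term because $\cL_{\xi^a}w\in Z_4$ and
$y_a\in\p$. It kills the last term by \eqref{e:coc}. Therefore
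$(2-s)\,c(w)=0$, and so $c(Z_5)=0$.

It follows that $c=b\circ\beta$ on $IW_5$ for some linear functional $b$ on
$L_1$. We replace $c$ by $c-b\circ\beta$.

\medskip\noindent\emph{Step 4: $c(W_{10})=0$.}
By Step~3, $c(g\xi,\zeta)=c(\xi,g\zeta)$ for $\xi,\zeta\in L_5$ and $g\in A$.
Let $u\in\p^5$ and $\xi,\zeta\in L_5$. By \eqref{e:Q},
$c(Q_u(\xi\otimes\zeta))=(n+2)\,c(u\xi,\zeta)$. By \eqref{e:coc}, the same
quantity equals
\begin{align*}
\sum_a\bigl(c(u\xi^a,[y_a\xi,\zeta])-c(uy_a\xi^a,[\xi,\zeta])\bigr)
&=-\sum_ac(u\xi^a,\zeta(y_a)\xi)\\
&=-c(u\zeta,\xi)=c(u\xi,\zeta).
\end{align*}
Hence $(n+1)\,c(u\xi,\zeta)=0$.

\medskip\noindent\emph{Step 5.}
By Step~4 and \eqref{e:coc} we have $c(L_1,[L_{10},L_{10}])=0$. By
\eqref{e:sum}, $L_{20}\subset[L_{10},L_{10}]$. So $c$ descends to the
finite-dimensional Lie algebra $L_1/L_{20}$. By (M3), the Euler field of a
coordinate system at $x$ grades this algebra by nonnegative weights, and the
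part of weight zero is $\mathfrak{gl}_n$. The Euler field acts semisimply on
cochains and trivially on cohomology. The cohomology is therefore computed by
the cochains of weight zero, which are the cochains of $\mathfrak{gl}_n$.
Since $H^2(\mathfrak{gl}_n;\C)=0$, the cocycle $c$ is a coboundary. \qed

\subsection{The kernel of $\Phi_X$}

\subsubsection{The action algebroid}
As in \cite{BD}, we regard cochains of $L$ with values in $A$ as
$A$-multilinear cochains of the Lie algebroid $\fe=A\otimes_\C L$. Its anchor
is $\rho(g\otimes\xi)=g\xi$, and its bracket is
\[
[g\otimes\xi,h\otimes\eta]
=gh\otimes[\xi,\eta]+g\xi(h)\otimes\eta-h\eta(g)\otimes\xi .
\]
The $A$-multilinear forms on $L$ correspond to the cochains which vanish as
soon as one argument lies in the ideal $\fk=\ker\rho$.

The space $\fe$ is a module over $A\otimes A$, and we write $\theta\cdot\xi$
for $\theta(1\otimes\xi)$. By (M2), $\fk=I\fe$, and the map
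$\eta\mapsto\sum_a\eta(y_a)\otimes\xi^a$ is an $A$-linear splitting of $\rho$.
On $\fk$ the bracket agrees with the $A$-bilinear extension of the bracket of
$L$. For $x\in X$, evaluation of the first factor gives a Lie algebra
homomorphism $z\mapsto z_x$ from $\fk$ to the algebra of vector fields
vanishing at $x$. Put
\[
\varepsilon=\sum_a(y_a''-y_a')\cdot\xi^a\in\fk .
\]

\begin{lemma}\label{l:perfect}
$\fk=[\fk,\fk]+A\varepsilon$.
\end{lemma}

\begin{proof}
For $\theta_1,\theta_2\in I$, identity \eqref{e:diff} gives
\[
\sum_a\bigl([\theta_1\cdot\xi^a,\,y_a''\theta_2\cdot\eta]
-[y_a''\theta_1\cdot\xi^a,\,\theta_2\cdot\eta]\bigr)
=(n+1)\,\theta_1\theta_2\cdot\eta .
\]
So $I^2\fe\subset[\fk,\fk]$. Next, for $g\in A$,
\[
\sum_a[(g''-g')\cdot\xi^a,\,(y_a''-y_a')\cdot\eta]
\equiv n\,(g''-g')\cdot\eta-\eta(g)\,\varepsilon \pmod{I^2\fe}.
\]
The elements $(g''-g')\cdot\eta$ generate $\fk$ over $A$, and $[\fk,\fk]$ is an
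$A$-submodule. The lemma follows.
\end{proof}

\subsubsection{The divergence}
Choose a connection on $K$. Its curvature $F\in\Gamma(X;\Omega^2)$ represents a
nonzero multiple of $c_1(X)$. For $\xi\in L$ let $\dv\xi\in A$ be the Lie
derivative along $\xi$ on $K$ minus the covariant derivative. Then
\[
\dv(g\xi)=g\dv\xi+\xi(g),\qquad \partial\dv=-F .
\]
Regarded as a cochain of $\fe$, the divergence vanishes on $[\fk,\fk]$ and
satisfies $\dv\varepsilon=n$. By Lemma~\ref{l:perfect}, every $A$-linear map
$\fk\to A$ which kills $[\fk,\fk]$ is a multiple of $\dv$ by an element of
$A$.

\begin{thm}\label{t:ker}
$\ker\Phi_X=c_1(X)\cup H^1(X;\C)$.
\end{thm}

\begin{proof}
If $\alpha$ is a closed $1$-form, then
$\alpha\wedge F=\partial(\alpha\wedge\dv)$. This gives one inclusion. For the
other we may assume $n\geq2$, since otherwise $H^3(X;\C)=0$. Let
$H\in\Gamma(X;\Omega^3)$ be closed, and suppose $H=\partial B$ with
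$B\in C^2(L;A)$.

For $x\in X$, the map $(\xi,\eta)\mapsto B(\xi,\eta)(x)$ is a $2$-cocycle with
trivial coefficients on the vector fields vanishing at $x$. By
Proposition~\ref{p:iso2} there is a linear functional $b_x$ on that Lie
algebra with
\[
B(\xi,\eta)(x)=-b_x([\xi,\eta]).
\]
Adding a multiple of the character $\xi\mapsto(\dv\xi)(x)$, we arrange that
$b_x(\varepsilon_x)=0$.

For $z\in\fk$ let $b(z)$ be the function $x\mapsto b_x(z_x)$. A priori this is
an arbitrary function on $X$. However, $b$ is $A$-linear, $b(\varepsilon)=0$,
and $b([z,z'])=-B(z,z')\in A$. So Lemma~\ref{l:perfect} shows that $b$ takes
values in $A$. Extend $b$ to an $A$-linear map $\fe\to A$ using the splitting
of $\rho$. After replacing $B$ by $B-\partial b$ we have $B(\fk,\fk)=0$.

For $e\in\fe$ and $z,z'\in\fk$ we now have
\[
0=H(e,z,z')=\partial B(e,z,z')=-B([z,z'],e).
\]
Hence $B(e,z)=\alpha(e)\dv z$, where $\alpha(e)=B(e,\varepsilon)/n$. The
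cochain $\alpha$ vanishes on $\fk$, so it is a $1$-form. The cochain
$\sigma=B-\alpha\wedge\dv$ vanishes when one argument lies in $\fk$, so it is
a $2$-form. Therefore
\[
H=d\sigma+d\alpha\wedge\dv+\alpha\wedge F .
\]
Inserting $\varepsilon$ into this equality gives $n\,d\alpha=0$. Thus $\alpha$
is closed and $[H]=[\alpha]\cup[F]$.
\end{proof}

\subsection{Recovering the manifold}
The next lemma is a statement of Shanks--Pursell type \cite{SP,Gr}. Since the
module of functions is given, there is a short direct proof.

\begin{lemma}\label{l:SP}
Let $\varphi\colon L_X\to L_Y$ and $\psi\colon A_X\to A_Y$ be linear
isomorphisms with $\psi(\xi g)=\varphi(\xi)\psi(g)$ for all $\xi$ and $g$. Then
$\varphi=f_*$ and $\psi=\lambda(f^{-1})^*$ for an isomorphism
$f\colon X\to Y$ and some $\lambda\in\C^\times$.
\end{lemma}

\begin{proof}
We claim that a linear operator $T$ on $A$ with $T\circ L\subset L$ is
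multiplication by a function. Put $S(g,h)=T(gh)-gT(h)$. The Leibniz rule for
$T\circ\xi$ says that
\[
S(g_1,\xi g_2)+S(g_2,\xi g_1)=0 .
\]
Since $L$ is an $A$-module, this gives $S(g,h\,\xi g)=0$ for all $g,h,\xi$.
Applying the displayed identity to the vector field $h\,\xi(g)\,\xi$, we get
\[
S(g_1,h\,\xi(g)^2)=-S(g,h\,\xi(g_1)\,\xi(g))=0 .
\]
The functions $\xi^a(y_a)^2$ generate the unit ideal, because
$\sum_a\xi^a(y_a)=n$. So $S=0$, which proves the claim.

Conjugation by $\psi$ carries $L_X$ onto $L_Y$. By the claim it carries
multiplication operators onto multiplication operators. This gives an algebra
isomorphism $\vartheta\colon A_X\to A_Y$ with $\psi(g)=\vartheta(g)\psi(1)$.
The function $\psi(1)$ is killed by $L_Y$, so it is a nonzero constant
$\lambda$. It remains to apply (M4) to $\vartheta$ and to note that
$\varphi(\xi)=\psi\xi\psi^{-1}$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

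We now combine the preceding sections. Recall that Theorem~1 asserts the
equivalence of four conditions: (a) an equivalence
$\Def_X(\cS)\cong\MC^2(\g_\DR(\cJ_Y)_\omega)$; (b) such an equivalence on
$\Art_4$; (c) a quasi-isomorphism of the twisted DGLA; and (d) the relation
\[
f^*[\omega]_\dR-\lambda[\cS]_\dR\in c_1(X)\cup H^1(X;\C)
\]
for some isomorphism $f$ and some $\lambda\in\C^\times$.

\begin{proof}[Proof of Theorem 1]
Assume (d). The connecting isomorphism $H^2(X;\cO_X/\C)\cong H^3(X;\C)$ maps
$H^1(X;\C)\cup[K]$ onto $c_1(X)\cup H^1(X;\C)$. So Proposition~\ref{p:iso}
gives
\[
\fv(X)_{[\cS]}\cong\fv(X)_{f^*\omega}\cong\fv(Y)_\omega ,
\]
and (c) follows from Theorem~\ref{t:bgnt}(2).

Condition (c) implies (a) by Theorem~\ref{t:bgnt}(1) and the invariance of
$\MC^2$ under quasi-isomorphisms. Clearly (a) implies (b).

Assume (b). By Theorem~\ref{t:bgnt}, the functors $\MC^2(\fv(X)_{[\cS]})$ and
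$\MC^2(\fv(Y)_\omega)$ are equivalent on $\Art_4$. Propositions~\ref{p:inv}
and~\ref{p:class} provide an isomorphism
$(\varphi,\psi)\colon(L_X,A_X)\to(L_Y,A_Y)$ which carries $\Phi_X([\cS]_\dR)$
to $\Phi_Y([\omega]_\dR)$. By Lemma~\ref{l:SP}, $\varphi=f_*$ and
$\psi=\lambda(f^{-1})^*$. The induced map on cochains sends a differential
form $H$ to $\lambda(f^{-1})^*H$. Hence
\[
\Phi_X\bigl(f^*[\omega]_\dR-\lambda[\cS]_\dR\bigr)=0,
\]
and (d) follows from Theorem~\ref{t:ker}.

It remains to consider algebras with $\m_R^3=0$. By Lemma~\ref{l:coh} and
homotopy transfer, $\fv(X)_{[\cS]}$ is quasi-isomorphic to an $L_\infty$
structure on $\mathfrak s$ with zero differential and with the Schouten
bracket as its binary operation. If $\m_R^3=0$, all operations of arity at
least three vanish on $\mathfrak s\otimes\m_R$. So on such algebras
$\Def_X(\cS)\cong\MC^2(\mathfrak s)$, independently of $\cS$. Since (d) fails
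for the trivial and the basic gerbe on $S^3$, the exponent $4$ cannot be
replaced by $3$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
For the first assertion of (1), apply Theorem~1 to a form $\omega$
representing $[\cS']$ and use Theorem~\ref{t:bgnt}(1). On a compact $C^\infty$
manifold the group $H^2(X;\cO_X^\times)=H^3(X;\Z)$ is finitely generated. Two
of its elements have complex images differing by a nonzero factor exactly when
$p$ times one equals $q$ times the other for some nonzero integers $p,q$. This
gives the second assertion.

If $[\cS]_\dR\in c_1(X)\cup H^1(X;\C)$, then $\g_\DR(\cJ_X)_{[\cS]}$ is
quasi-isomorphic to $\fv(X)_0$, hence to $\mathfrak s$ by Lemma~\ref{l:coh}.
Conversely, suppose that $\Def_X(\cS)\cong\MC^2(\h)$ for a formal DGLA $\h$.
We may assume that the differential of $\h$ is zero, so that $\kappa(\h)=0$.
Then $\Phi_X([\cS]_\dR)=0$ by Propositions~\ref{p:inv} and~\ref{p:class}, and
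Theorem~\ref{t:ker} applies.
\end{proof}

\begin{example}\label{e:torus}
On the torus $\mathbb R^6/\Z^6$ let $\cS_k$, $k\geq1$, be the gerbe with
integral class
\[
H_k=dx_1\wedge dx_2\wedge dx_3+k\,dx_4\wedge dx_5\wedge dx_6 .
\]
Diffeomorphisms act on cohomology through $GL_6(\Z)$. The vectors whose
contraction with $H_k$ has rank at most two form the union of two coordinate
$3$-planes. So an element of $GL_6(\Z)$ taking $H_l$ to $\lambda H_k$ preserves
or exchanges the two corresponding sublattices. This gives
$\{1,l\}=\{|\lambda|,|\lambda|k\}$ and hence $k=l$. The functors $\Def(\cS_k)$
are therefore pairwise inequivalent, although they agree on all algebras with
$\m_R^3=0$.
\end{example}

\begin{example}\label{e:stein}
The affine quadric $Q=\{z_1^2+z_2^2+z_3^2=1\}\subset\C^3$ has the homotopy type
of $S^2$ and trivial canonical bundle. Let $Z_d$ be the total space of the
holomorphic line bundle of degree $d$ on $Q$, and put
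$X_d=Z_d\times\C^\times$. This is a Stein fourfold with
$H^2(X_d;\cO^\times)\cong H^3(X_d;\Z)=\Z$, and $c_1(X_d)$ is $d$ times the
class pulled back from a generator of $H^2(Q;\Z)$. For $d=0$ the gerbes on
$X_d$ have exactly two deformation functors up to equivalence. For $d\neq0$ we
have $c_1(X_d)\cup H^1(X_d;\C)=H^3(X_d;\C)$. In that case every gerbe has the
same deformation functor as the trivial one, although no nontrivial gerbe is
torsion.
\end{example}

\end{document}
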